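\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\allowdisplaybreaks[3]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\Wr}{\operatorname{Wr}}

\title[Cohn--Kumar auxiliary functions]{Cohn--Kumar auxiliary functions for even unimodular lattices}
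\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2009 Cohn and Kumar asked for a radial Schwartz function whose signs,
through Poisson summation, give the sharp lower bound $196560$ for the number
of shortest vectors of the Leech lattice.  Zhang and Yang recently constructed
one.  We decide the corresponding question for every even unimodular lattice:
such a function exists if and only if the lattice is extremal of dimension
$8$, $16$, $24$, $32$, or $48$.  The functions in dimensions $16$, $32$, and
$48$ are explicit and give the bounds $480$, $146880$, and $52416000$.  In all
five dimensions we also obtain sharp auxiliary functions, with the sign
conditions, for every later shell; for the Leech lattice this is a second
conjecture of Cohn and Kumar.  Finally, we show that the threshold of the
Zhang--Yang family $a_2-Cb_2$ equals $a_2''(\sqrt6)/b_2''(\sqrt6)$.
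\end{abstract}

\maketitle

\section{Introduction and main results}

The Fourier transform on $\R^d$ is normalized as
$\widehat h(y)=\int h(x)\e^{-2\pi\ii\langle x,y\rangle}\dd x$.  In this
section a radial function is regarded as a function of $r=|x|$.

Let $\Lambda\subset\R^d$ be an even unimodular lattice of minimal squared
length $2a$, and let $N_m$ count its vectors of squared length $2m$.  Then
$8\mid d$ and $a\leq\lfloor d/24\rfloor+1$, and $\Lambda$ is \emph{extremal}
if equality holds \cite{CS}.  We call a radial Schwartz function
$g\colon\R^d\to\R$ a \emph{Cohn--Kumar function} for $\Lambda$ if
\begin{equation}\label{eq:signs}
 g(r)\leq0\quad(r\geq\sqrt{2a+2}),\qquad
 \widehat g(r)\geq0\quad(r\geq0),\qquad g(\sqrt{2a})>0,
\end{equation}
and
\begin{equation}\label{eq:ratio}
 \frac{\widehat g(0)-g(0)}{g(\sqrt{2a})}=N_a.
\end{equation}
By Poisson summation, \eqref{eq:signs} does not allow a larger ratio.  Cohn
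and Kumar \cite[Section~4.2]{CK}, adapting the linear programming bounds of
\cite{CE}, conjectured that the Leech lattice has such a function.  They also
conjectured that the method recovers each coefficient of its theta series.

Zhang and Yang \cite{ZY} proved the first conjecture.  By the interpolation
theorem of \cite{CKMRV22}, a radial Schwartz function on $\R^{24}$ is
determined by the values and first derivatives of itself and its Fourier
transform at the radii $\sqrt{2m}$, $m\geq2$.  Let $a_2$ and $b_2$ be the
functions whose only nonzero data are $a_2(2)=1$ and $b_2'(2)=1$.  The main
theorem of \cite{ZY} says that $a_2-Cb_2$ is a Cohn--Kumar function exactly
when $C\geq C_*$.  Here $C_*$ is the larger of two suprema, which is shown to
be finite but is not evaluated.

Our main result settles the problem for all even unimodular lattices.

\begin{theorem}[Classification]\label{thm:main}
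For an even unimodular lattice $\Lambda\subset\R^d$ of minimal squared length
$2a$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\Lambda$ has a Cohn--Kumar function;
\item[(b)] $d\leq16a$;
\item[(c)] $\Lambda$ is extremal and $d\in\{8,16,24,32,48\}$.
\end{enumerate}
In these five dimensions the ratio \eqref{eq:ratio} is $240$, $480$, $196560$,
$146880$, and $52416000$, respectively.
\end{theorem}

The equivalence of (b) and (c) is immediate from the bound on $a$.  The
positive answer in dimensions $16$, $32$, and $48$ does not come from a sharp
sphere-packing function, which is the starting point of \cite{ZY}.

For the later shells, \cite{ZY} expresses $N_m$ through interpolation
functions on which no signs are imposed.  The next theorem supplies the signs.

\begin{theorem}[Sharp functions for every shell]\label{thm:shells}
Let $\Lambda$ be as in Theorem~\ref{thm:main}\textup{(c)}.  Put $m_0=a$ if
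$d\in\{8,24\}$ and $m_0=a+1$ otherwise.  For every smooth, compactly supported
$p\colon[\sqrt{2m_0},\infty)\to\R$ there is a real radial Schwartz function
$g$ with $g\leq p$ on $[\sqrt{2m_0},\infty)$, $\widehat g\geq0$ everywhere,
and
\[
 g(\sqrt{2m})=p(\sqrt{2m})\quad(m\geq m_0),\qquad
 \widehat g(\sqrt{2m})=0\quad(m\geq a).
\]
\end{theorem}

For the Leech lattice, let $\pm p$ be an arbitrarily narrow bump of height one
at $\sqrt{2m}$.  Then $\widehat g(0)-g(0)=\pm N_m$, so the Poisson argument
bounds each shell sharply from below and from above.  In this precise form the
second conjecture of \cite{CK} is true.  In dimensions $16$, $32$, and $48$
the same bounds hold once $N_a$ is given.

We also evaluate the threshold of \cite{ZY}.  Put $R=a_2/b_2$, extended by
continuity, and $\rho=(43+240\log2)/15$, which is the limit of $R$ found
there.

\begin{theorem}[The exact threshold]\label{thm:threshold}
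The function $R$ decreases strictly from $+\infty$ to $\rho$ on $(2,\infty)$,
and $\widehat a_2-C\widehat b_2\geq0$ if and only if $C\geq\rho$.  Hence, for
each $r_0>2$, the function $a_2-Cb_2$ is nonpositive on $[r_0,\infty)$ and has
nonnegative Fourier transform if and only if $C\geq R(r_0)$.  In particular,
\[
 C_*=R(\sqrt6)=\frac{a_2''(\sqrt6)}{b_2''(\sqrt6)}.
\]
\end{theorem}

The three new dimensions have the following geometric consequence.

\begin{corollary}[Lattices with a gap]\label{cor:gap}
Let $a\in\{1,2,3\}$.  Suppose a lattice in $\R^{16a}$ has covolume at most
$1$, and each of its nonzero vectors has squared length either $2a$ or at
least $2a+2$.  Then it has at least $480$, $146880$, or $52416000$ vectors of
squared length $2a$, respectively.  Equality holds exactly for the extremal
even unimodular lattices.
\end{corollary}

The functions are Laplace transforms of modular kernels, as in Viazovska's
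construction \cite{V}.  We find the signs of the kernels by applying Rolle's
theorem to two modular differential operators
(Sections~\ref{sec:zeros} and~\ref{sec:explicit}).  One explicit majorant then
covers the low frequencies, where the Laplace integrals diverge
(Section~\ref{sec:low}).  Nonexistence rests on a coefficient estimate for
theta series, a bound on vanishing orders, and the irrationality of $\log2$
(Section~\ref{sec:obstruction}).

\section{Modular kernels and Fourier eigenfunctions}\label{sec:kernels}

From now on $d=2k$ with $4\mid k$.  Radial functions are written as functions
of $s=|x|^2/2$, and their derivatives are taken in $s$.  Thus the shells lie
at the integers.

\subsection{Modular notation}

Let $q=\e^{2\pi\ii z}$ and $D=q\,\mathrm d/\mathrm dq$.  On the axis $z=\ii t$
we put $u=2\pi t$, so that $q=\e^{-u}$ and $D=-\mathrm d/\mathrm du$.
Inequalities between forms refer to this axis.  Write $M_w$ for the modular
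forms of weight $w$ on $\mathrm{SL}_2(\mathbb Z)$ with real coefficients,
$E_w$ for the Eisenstein series, $\Delta$ for the discriminant, and
$J=E_4^3/\Delta$.

Let $U=\theta_3^4$, $V=\theta_2^4$, $W=\theta_4^4=\sum W_nq^{n/2}$,
$L=\log(V/U)$, and $L_S=\log(W/U)$.  Then $U=V+W$ and
\[
 L=\frac{\lambda-u}2+\sum_{n\geq1}\frac{W_n}{n}q^{n/2},
 \qquad \lambda:=8\log2.
\]
The substitution $z\mapsto-1/z$ exchanges $L$ and $L_S$, and in weight $2$ it
sends $(U,V,W)$ to $(-U,-W,-V)$.  The terms with nonintegral exponent in $L$,
$W$, and $U^2-V^2$ sum to $L_S/2$, $-V/2$, and $(U^2-W^2)/2$, respectively.

For even $w$, let $\cV_w^+$ and $\cV_w^-$ consist of the functions
\begin{align}
 F&=\tfrac{\pi^2}{36}\,(P_0+P_1E_2+P_2E_2^2),&P_i&\in M_{w+2-2i},
 \label{eq:F}\\
 G&=-Q_0L_S+Q_1V-Q_2(U^2-W^2),&Q_i&\in M_{w-2i},\label{eq:G}
\end{align}
respectively, and put $\cV_w=\cV_w^+\oplus\cV_w^-$.  The exponents of $q$ are
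integers in $F$ and halves of odd integers in $G$.  The least exponent in
$f\in\cV_w$ is its \emph{order}.  The \emph{reflection} in weight $w$ is
$f^*(\ii t)=t^{-w}f(\ii/t)$.  The transformation laws give
\begin{align}
 \ii^{w+2}F^*&=\frac{u^2}{144}P_0
  +\frac u{12}\Bigl(\frac{uE_2}{12}-1\Bigr)P_1
  +\Bigl(\frac{uE_2}{12}-1\Bigr)^2P_2,\label{eq:Fstar}\\
 \ii^{w+2}G^*&=Q_0L+Q_1W+Q_2(U^2-V^2).\label{eq:Gstar}
\end{align}

\begin{lemma}[Division by $\Delta$]\label{lem:division}
If $f\in\cV_w^\pm$ has positive order, then $f^*=\alpha u+\beta+O(q^{1/2})$ as
$u\to\infty$ for some $\alpha,\beta\in\R$.  If the order is at least $1$ and
$\alpha=\beta=0$, then $f\in\Delta\cV_{w-12}^\pm$.
\end{lemma}

\begin{proof}
Let $p_i,q_i$ be the constant terms of $P_i,Q_i$.  For $F$ we have
$p_0+p_1+p_2=0$ and, up to sign, $\alpha=(p_1+2p_2)/12$ and $\beta=p_2$.  For
$G$ we have, up to sign, $\alpha=q_0/2$ and $\beta=\lambda q_0/2+q_1+q_2$,
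while $[q^{1/2}]G=16(q_0+q_1-2q_2)$.  In both cases the second hypothesis
makes all three forms cuspidal.
\end{proof}

\subsection{The Laplace transform}

The following construction is due to Viazovska \cite{V}; for general
dimensions see \cite[Section~2]{FGH}.

\begin{lemma}\label{lem:laplace}
Let $N\geq1$, and let $f\in\cV^\pm_{12N+2-k}$ have order greater than $N$.
Then
\[
 \cI f(s)=\frac{\sin^2\pi s}{\pi^2}
 \int_0^\infty\frac{f^*}{\Delta^N}\,\e^{-su}\dd u\qquad(s>N)
\]
extends analytically to $s>-1/2$ and defines a radial Schwartz function on
$\R^{2k}$ with $\widehat{\cI f}=\pm\cI f$.  It vanishes with its derivative at
all integers greater than $N$, and
\begin{equation}\label{eq:polar}
 \frac{f^*}{\Delta^N}
 =\sum_{j=0}^N\bigl(\cI f(j)\,u+(\cI f)'(j)\bigr)\e^{ju}+O(\e^{-u/2}).
\end{equation}
\end{lemma}

\begin{proof}
Put $\varphi=f/\Delta^N$ and $K(z)=-z^{k-2}\varphi(-1/z)$, so that
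$K(\ii t)=f^*/\Delta^N$.  In the plus case the coefficient of $t^2$ in $K$ is
$\varphi$, by \eqref{eq:Fstar}.  In the minus case the terms of $K$ with
nonintegral exponent sum to $-\varphi/2$, by \eqref{eq:Gstar}.  Hence $K$ has
an expansion of the shape \eqref{eq:polar}.  Integrating its terms gives the
continuation and identifies the coefficients.  It also follows that
$K(z+1)-2K(z)+K(z-1)=\mp2\varphi(z)$.  With $e_z=\e^{2\pi\ii sz}$, a shift of
contours now gives
\[
 \frac{2\pi}{\ii}\cI f=\int_1^{\ii}K(z-1)e_z\dd z+\int_{-1}^{\ii}K(z+1)e_z\dd z
 -2\int_0^{\ii}Ke_z\dd z\mp2\int_{\ii}^{\ii\infty}\varphi\,e_z\dd z.
\]
The integrands decay exponentially at the cusps, so this is a Schwartz
function.  We have $\widehat{e_z}=z^{-k}e_{-1/z}$ and
$\varphi(z+1)=\pm\varphi(z)$.  Thus, up to the factor $\pm1$, the Fourier
transform exchanges the first two terms and also the last two.
\end{proof}

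To a pair $(F,G)$ of such forms we attach $g=\frac12(\cI F+\cI G)$.  The
\emph{kernels} of $g$ and $\widehat g$ are $(F+G)^*/(2\Delta^N)$ and
$(F-G)^*/(2\Delta^N)$.

\subsection{Two differential operators}

The Serre derivative $\vartheta=D-\frac w{12}E_2$ maps $\cV_w^\pm$ to
$\cV_{w+2}^\pm$.  This follows from Ramanujan's identities and from
$\vartheta L_S=-V/2$, $\vartheta V=(U^2-W^2)/6$, and
$\vartheta(U^2-W^2)=E_4V/3$.  We use the Kaneko--Zagier operator \cite{KZ} and
its third-order analogue from \cite{KK}:
\begin{align*}
 \cL_w&=\vartheta^2-\tfrac{w(w+2)}{144}E_4
   =D^2-\mu E_2D+\tfrac{w\mu}2(DE_2),&\mu&=\tfrac{w+1}6,\\
 \cT_w&=\vartheta^3-\tfrac{3w^2+12w+8}{144}E_4\vartheta
   -\tfrac{w^2(w+3)}{864}E_6\\
  &=D^3-\mu E_2D^2+\mu(w+1)\bigl((DE_2)D-\tfrac w6(D^2E_2)\bigr),
  &\mu&=\tfrac{w+2}4.
\end{align*}
They raise the weight by $4$ and $6$, and they multiply a leading term $q^\nu$
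by $\nu(\nu-\mu)$ and $\nu^2(\nu-\mu)$.  For every smooth $f$ on the axis one
has $(\vartheta f)^*=-\vartheta f^*$.  Therefore $(\cL_wf)^*=\cL_wf^*$ and
$(\cT_wf)^*=-\cT_wf^*$.

\begin{lemma}[Order bound]\label{lem:order}
If $f\in\cV_w$ has positive order and $\cT_wf$ has order at least $1$, then
$\cT_wf\in\Delta\cV_{w-6}$.  Every nonzero $f\in\cV_w$ has order at most
$(w+2)/4$.
\end{lemma}

\begin{proof}
Since $\cT_w(\alpha u+\beta)=o(1)$, the first claim is
Lemma~\ref{lem:division}, applied to both components.  Suppose
$0\neq f\in\cV_w^\pm$ has order $\nu>(w+2)/4$.  As $\cV_w^+=0$ for $w<-2$ and
$\cV_w^-=0$ for $w<0$, we have $\nu\geq1$.  Then $\cT_wf/\Delta$ has order
exactly $\nu-1$ and violates the bound in weight $w-6$.  This descent cannot
continue indefinitely.
\end{proof}

\section{Zeros on the imaginary axis}\label{sec:zeros}

\subsection{A Rolle principle}

Let $Z(f)$ count the zeros of $f$ on the positive imaginary axis, with
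multiplicity.

\begin{lemma}[Rolle principle]\label{lem:rolle}
Let $w\geq0$, and let $f\in\cV_w$ have positive order.
\begin{enumerate}
\item[(i)] $Z(f)\leq Z(\cL_wf)+1$ and $Z(f)\leq Z(\cT_wf)+1$.
\item[(ii)] Suppose also that $f^*\to0$ as $u\to\infty$.  Then
$Z(f)\leq Z(\cT_wf)-1$, and $\cL_wf<0$ implies $f>0$.
\item[(iii)] If $\cT_wf=0$ and $f\neq0$, then $Z(f)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix one of the two operators, with its exponent $\mu$, and let primes denote
$u$-derivatives.  Let $Y=q^\mu(1+O(q))$ be the Frobenius solution, which
converges for $|q|<1$.  Then $y=Y^*$ is also a solution.  As
$\Delta'=-E_2\Delta$, the two equations read
\begin{align*}
 (\Delta^{-\mu}y')'&=\tfrac{w\mu}2\Delta^{-\mu}(-DE_2)\,y,\\
 (\Delta^{-\mu}y'')'&=\mu(w+1)\Delta^{-\mu}
   \bigl((-DE_2)\,y'+\tfrac w6(-D^2E_2)\,y\bigr).
\end{align*}
Here $-DE_2$ and $-D^2E_2$ are positive, and $y,y',y''>0$ for small $u$.
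Hence $y,y'>0$ for all $u$, and reflection gives $Y>0>Y'$.  This proves (iii),
since there $f$ is a multiple of $Y$.

Put $\omega=\Wr(Y,y)=Yy'-Y'y>0$ and $v=Y+y$.  The monic second-order operator
with solutions $Y$ and $y$ is
\[
 \mathcal Df=\frac{\Wr(Y,y,f)}\omega
 =\frac\omega v\Bigl(\frac{v^2}\omega\Bigl(\frac fv\Bigr)'\Bigr)'.
\]
The function $v=v^*$ is bounded away from zero as $u\to\infty$.  Thus
$f/v\to0$ as $u\to\infty$, and in case (ii) also as $u\to0$.  Put $b=1$ in
case (i) and $b=2$ in case (ii).  Two applications of Rolle's theorem give
\[
 Z(f)\leq Z(\mathcal Df)+2-b.
\]
If $b=2$ and $\mathcal Df<0$, then $f/v$ first increases and then decreases,
so $f>0$.  This proves the claims about $\cL_w$, for which
$\mathcal D=\cL_w$.

For the third-order operator,
\[
 \bigl(\Delta^{-\mu}\Wr(Y,y,f)\bigr)'=-\Delta^{-\mu}\omega\,\cT_wf.
\]
As $u\to\infty$, the functions $Y$, $y$, $f$ and their derivatives are
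$O(q^\mu)$, $O(u^2)$, and $O(q^{1/2})$, respectively.  So
$\Delta^{-\mu}\Wr(Y,y,f)\to0$.  In case (ii), reflection gives the same limit
as $u\to0$.  Hence $Z(\mathcal Df)\leq Z(\cT_wf)+1-b$.
\end{proof}

Define the \emph{defect} of a nonzero $f\in\cV_w$ of order $\nu$ as
$\delta=(w+2)/2-2\nu$.  It is a nonnegative integer by Lemma~\ref{lem:order}.

\begin{lemma}\label{lem:defect}
If $\nu\geq\delta$, then $Z(f)\leq\delta$.
\end{lemma}

\begin{proof}
Let $\delta=0$.  If $\nu=0$, then $w=-2$ and $f$ is constant.  Otherwise
$\cT_wf$ has order greater than $\nu$, so $\cT_wf/\Delta=0$ by
Lemma~\ref{lem:order}, and Lemma~\ref{lem:rolle}(iii) applies.  If
$\delta\geq1$, then $\cT_wf/\Delta$ has order $\nu-1$ and defect $\delta-1$.
Use induction and Lemma~\ref{lem:rolle}(i).
\end{proof}

We shall also use that $Z(f)$ is even or odd according as the signs of $f$ at
the two ends of the axis agree or differ.

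\subsection{The affine family of kernels}

Put $Y_{1/2}=-2L_S$, $Y_1=\frac{\pi^2}6(E_4-E_2^2)$, and
\[
 Y_{\nu+1}=E_4Y_\nu-\frac6{\nu(2\nu+1)}\cL_{4\nu-2}Y_\nu .
\]
For integral $\nu$ this is the recurrence for extremal quasimodular forms of
depth two \cite{KK,Gr}.  We have $Y_\nu\in\cV_{4\nu-2}$ and
$Y_\nu^*=u-\kappa_\nu+o(1)$, where
\[
 \kappa_{1/2}=\lambda,\qquad\kappa_1=6,\qquad
 \kappa_{\nu+1}=\kappa_\nu+\frac{4\nu-1}{\nu(2\nu+1)}.
\]
The recurrence cancels the leading term, so $Y_\nu$ has order exactly $\nu$ by
Lemma~\ref{lem:order}.  Lemma~\ref{lem:defect} gives $Y_\nu>0$.  Define
elements of $\cV_{4n+6}^\pm$ by
\[
 A_n^+=Y_{n+2},\quad A_n^-=\frac{3\,\vartheta Y_{n+3/2}}{n+1}\quad(n\geq0),
 \qquad B_n^\pm=\frac{6\,\cL_{4n+2}A_{n-1}^\pm}{4n+3}\quad(n\geq1).
\]
The forms $B_n^-,B_n^+,A_n^-,A_n^+$ have orders $n+\frac12$, $n+1$,
$n+\frac32$, $n+2$ and positive leading coefficients.  Moreover,
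\[
 (A_n^\pm)^*=u-\rho_n^\pm+o(1),\qquad(B_n^\pm)^*=1+o(1),
\]
where $\rho_n^+=\kappa_{n+2}\in\Q$ and
$\rho_n^-=\kappa_{n+3/2}-3/(n+1)\in\lambda+\Q$.  For $n=1,2,3$,
\begin{equation}\label{eq:rho}
 \rho_n^+=\tfrac{77}{10},\ \tfrac{1727}{210},\ \tfrac{3629}{420};
 \qquad
 \rho_n^-=\lambda+\tfrac13,\ \lambda+\tfrac{43}{30},\ \lambda+\tfrac{451}{210},
\end{equation}
and in each case $\rho_n^+>\rho_n^-$.  For $c\in\R$ put
\[
 F_{n,c}=A_n^++(\rho_n^+-c)B_n^+,\qquad G_{n,c}=A_n^-+(\rho_n^--c)B_n^-.
\]
By Lemmas~\ref{lem:division} and~\ref{lem:order}, an element of
$\cV^\pm_{4n+6}$ of order greater than $n$ is determined by the terms
$\alpha u+\beta$ of its reflection.  So $F_{n,c}$ and $G_{n,c}$ are the only
such elements with reflection $u-c+o(1)$.

\begin{proposition}[Signs in the affine family]\label{prop:family}
\leavevmode
\begin{enumerate}
\item[(i)] For $n\geq1$, the forms $A_n^\pm$ and $B_n^+$ are positive, and
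$A_n^\pm/B_n^+$ is strictly decreasing in $t$.
\item[(ii)] For $n=1,2$, one has $B_n^->B_n^+$, and $B_n^+/B_n^-$ is strictly
decreasing in $t$.
\item[(iii)] $F_{n,c}>G_{n,c}$ if $n\in\{1,2\}$ and $c\geq\rho_n^-$, and also
if $n=3$ and $c=\rho_3^-$.
\end{enumerate}
\end{proposition}

The inequality in (ii) is that of \cite{V,CKMRV17}, and the monotonicity in
(ii) is due to Lee \cite{Lee24}.

\begin{proof}
Put $w=4n+6$ and omit the index $n$.

(i) The forms $A^\pm$ have defect at most $1$ and are positive at both ends,
so they are positive.  By Lemma~\ref{lem:division},
$\cL_wB^\pm\in\Delta\cV^\pm_{4n-2}$.  Since $n+1>(w+1)/6$, the form
$\cL_wB^+/\Delta$ has a positive leading coefficient and defect $0$.  Thus
$\cL_wB^+>0$ and $Z(B^+)\leq1$, and parity gives $B^+>0$.  For $\eta>0$, the
form $A^\pm-\eta B^+$ has defect $2$ and opposite signs at the ends, so it has
exactly one zero.  Hence $A^\pm/B^+$ is injective, and it tends to $0$ as
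$t\to\infty$.

(ii) For $n=2$, the operator $\cL_{14}$ kills the leading term of $B^-$, so
$\cL_{14}B^-/\Delta=0$ by Lemma~\ref{lem:order}.  For $n=1$, the form
$\cL_{10}B^-/\Delta\in\cV_2^-=\R V$ is a negative multiple of $V$, because
$3/2<11/6$.  In both cases $\cL_w(\eta B^--B^+)<0$ for all $\eta>0$.  For
$\eta=1$, Lemma~\ref{lem:rolle}(ii) gives $B^->B^+$.  By
Lemma~\ref{lem:rolle}(i), $B^+/B^-$ is injective, and it tends to $0$ as
$t\to\infty$.

(iii) Let $c=\rho^-$ and $f=F_{n,c}-G_{n,c}=A^+-A^-+(\rho^+-\rho^-)B^+$.  This
form has order $n+1$, a positive leading coefficient, and $f^*\to0$.  The form
$\cT_wf/\Delta$ has order $n$ and defect $1$, so it has at most one zero.  By
Lemma~\ref{lem:rolle}(ii), $f$ has none, and $f>0$.  Increasing $c$ adds a
positive multiple of $B^--B^+$.
\end{proof}

\section{Explicit kernels}\label{sec:explicit}

\subsection{Dimension \texorpdfstring{$24$}{24}}

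With $c'=c-\lambda$, the forms $F_{2,c}$ and $G_{2,c}$ are given by
\eqref{eq:F}--\eqref{eq:G} with
\begin{align*}
 P_0&=E_4\bigl((12-c)E_4^3+(3528c-25956)\Delta\bigr),&Q_0&=-2E_4^2E_6,\\
 P_1&=(2c-12)E_4^2E_6,&Q_1&=\tfrac23(1-c')E_4^3+640(c'-\tfrac13)\Delta,\\
 P_2&=-cE_4^3+(13860-1800c)\Delta,&Q_2&=-\tfrac13(c'+2)E_4E_6.
\end{align*}
Indeed, expansion through $q^2$ shows that these forms have order greater than
$2$ and reflection $u-c+o(1)$.  Up to normalization they are the kernels
extracted in \cite{ZY}.

\subsection{Dimensions \texorpdfstring{$16$, $32$, and $48$}{16, 32, and 48}}

Let $d=16n$ with $n\in\{1,2,3\}$, and put $N=n+1$ and $w=4n+14$.  We define
$F\in\cV_w^+$ and $G\in\cV_w^-$ in terms of a parameter $\gamma$.  For $d=16$,
\begin{align*}
 P_0&=E_4^2\bigl(-\gamma E_4^3+(1428\gamma+5)\Delta\bigr),&Q_0&=-2E_6\Delta,\\
 P_1&=E_6\bigl(2\gamma E_4^3+(2-840\gamma)\Delta\bigr),
 &Q_1&=E_4\bigl(-\tfrac23\gamma E_4^3+(640\gamma+2)\Delta\bigr),\\
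 P_2&=E_4\bigl(-\gamma E_4^3+(1140\gamma-7)\Delta\bigr),
 &Q_2&=-\tfrac13\gamma E_4^2E_6.
\end{align*}
For $d=32$,
\begin{align*}
 P_0&=-\gamma E_4^6+(2016\gamma+\tfrac{43}{10})E_4^3\Delta
      +(\tfrac{6048}5-1016064\gamma)\Delta^2,\\
 P_1&=E_4E_6\bigl(2\gamma E_4^3+(\tfrac{17}5-2016\gamma)\Delta\bigr),\\
 P_2&=E_4^2\bigl(-\gamma E_4^3+(1728\gamma-\tfrac{77}{10})\Delta\bigr),\\
 Q_0&=-2E_4E_6\Delta,\\
 Q_1&=E_4^2\bigl(-\tfrac23\gamma E_4^3
      +(\tfrac{13184}{15}\gamma+\tfrac49)\Delta\bigr),\\
 Q_2&=E_6\bigl(-\tfrac13\gamma E_4^3
      +(\tfrac{1792}{15}\gamma-\tfrac79)\Delta\bigr).
\end{align*}
For $d=48$,
\begin{align*}
 P_0&=E_4\bigl(-\gamma E_4^6+(2742\gamma+\tfrac{793}{210})E_4^3\Delta
      +(\tfrac{15288}5-3577392\gamma)\Delta^2\bigr),\\
 P_1&=E_4^2E_6\bigl(2\gamma E_4^3+(\tfrac{467}{105}-3468\gamma)\Delta\bigr),\\
 P_2&=-\gamma E_4^6+(2454\gamma-\tfrac{1727}{210})E_4^3\Delta
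      +(1306800\gamma-\tfrac{6600}7)\Delta^2,\\
 Q_0&=-2E_4^2E_6\Delta,\\
 Q_1&=-\tfrac23\gamma E_4^6+(\tfrac{25216}{21}\gamma-\tfrac{13}{45})E_4^3\Delta
      +(704-\tfrac{2162688}7\gamma)\Delta^2,\\
 Q_2&=E_4E_6\bigl(-\tfrac13\gamma E_4^3
      +(\tfrac{5888}{21}\gamma-\tfrac{103}{90})\Delta\bigr).
\end{align*}
Multiplying the series through $q^N$ shows that, for every $\gamma$, both $F$
and $G$ have order greater than $N$, and that
\begin{equation}\label{eq:top}
 F^*=-\gamma+(u-\beta_+)q+O(uq^2),\qquad
 G^*=-\gamma+(u-\beta_-)q+O(uq^2),
\end{equation}
with $\beta_\pm$ as in Table~\ref{tab:gamma}.  We fix $\gamma$ by the
condition $\beta_+=\beta_-$; it is then positive.  Let $h_d$ be the function
attached to $(F,G)$.  By \eqref{eq:polar},
\begin{equation}\label{eq:nodes}
\begin{gathered}
 h_d(n)=1,\qquad h_d(m)=0\quad(m>n),\qquad h_d'(n+1)=-\gamma,\\
 \widehat h_d(m)=\widehat h_d'(m)=0\quad(m\geq n).
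\end{gathered}
\end{equation}

\begin{table}[!htbp]
\centering\small
\caption{The constants in \eqref{eq:top} and \eqref{eq:lower}.}
\label{tab:gamma}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}ccccc@{}}
\toprule
$d$&$\beta_+$&$\beta_-$&$\gamma$&$c$\\
\midrule
16&$7-180\gamma$&$\lambda-2-40\gamma$&$(9-\lambda)/140$&$10.88\ldots$\\
32&$\frac{77}{10}-528\gamma$&$\lambda+\frac13-\frac{792}5\gamma$
  &$(221-30\lambda)/11088$&$7.50\ldots$\\
48&$\frac{1727}{210}-1014\gamma$&$\lambda+\frac{43}{30}-\frac{2808}7\gamma$
  &$(713-105\lambda)/64350$&$\lambda+\frac{451}{210}$\\
\bottomrule
\end{tabular}
\end{table}

\begin{proposition}[Signs of the new kernels]\label{prop:new}
In all three cases $G<F<0$, and $G$ has order exactly $N+\frac12$.
\end{proposition}

\begin{proof}
Put $\mu=(w+1)/6$.  Applying $\cL_w$ to either expansion in \eqref{eq:top}
gives $-(\mu-1)(u-c)q+o(q)$, with $c$ as below.  By Lemma~\ref{lem:division}
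and the characterization of $F_{n,c}$ and $G_{n,c}$,
\begin{equation}\label{eq:lower}
 (\cL_wF,\cL_wG)=-(\mu-1)\Delta\cdot(F_{n,c},G_{n,c}),\qquad
 c=\beta_++\frac{\mu-2+12w\mu\gamma}{\mu-1}.
\end{equation}
Table~\ref{tab:gamma} and \eqref{eq:rho} show that $c>\rho_n^-$ for $n=1,2$
and that $c=\rho_3^-$ for $n=3$.  Proposition~\ref{prop:family}(iii) gives
$\cL_w(F-G)<0$.  Hence $F>G$ by Lemma~\ref{lem:rolle}(ii).

Next compare the coefficients of $q^{n+2}$ in \eqref{eq:lower}.  As
$n+2-\mu=(2n-3)/6$, the number $(2n-3)\,[q^{n+2}]F$ has the sign of
$c-\rho_n^+$.  That sign is positive for $n=1$ and negative for $n=2,3$.  Thus
$[q^{n+2}]F<0$ in each case.  The reflection of $F+\gamma B_{n+2}^+$ tends to
zero, so Lemmas~\ref{lem:division} and~\ref{lem:order} give
\[
 F=-\gamma B_{n+2}^++\eta\,\Delta Y_{n+1}
\]
for some real $\eta$.  Since $B_{n+2}^+$ has order $n+3$, we have $\eta<0$,
and so $F<0$.  Finally, $G<F<0$ forces the order of $G$ to be less than $n+2$.
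\end{proof}

For $d=16n-8$ with $n\in\{1,2\}$, take $N=n$.  Let $g_c$ be the function
attached to $(F_{n,c},G_{n,c})$, and let $h_d$ be the one attached to
$(-B_n^+,-B_n^-)$.  Then $g_c=g_0+ch_d$, and $h_d$ is a multiple of the
sphere-packing function of \cite{V,CKMRV17}.  By \eqref{eq:polar},
$g_c(n)=1$ and $g_c'(n)=-c$, while $\widehat g_c$ and $\widehat g_c'$ vanish
at all integers $m\geq n$.

In all five dimensions $n$ is the value of $a$ for an extremal lattice.  The
kernel of $\widehat h_d$ is positive and $O(u\e^{(a-1)u})$, and so is that of
$\widehat g_c$ when $c\geq\rho_n^-$.  This settles the Fourier signs for
$s>a-1$.

\section{The low-frequency estimate}\label{sec:low}

\begin{proposition}[Positivity at low frequencies]\label{prop:low}
Let $g$ be $h_{24}$, $h_{32}$, $h_{48}$, or the function $g_c$ in dimension
$24$ with $c=\rho_2^-$.  Then $\widehat g(s)>0$ for $0\leq s\leq a-1$.
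\end{proposition}

\begin{proof}
As in \cite{CKMRV17}, we split the Laplace integral and integrate the growing
terms exactly.  Write the kernel of $\widehat g$ as
\[
 K=\sum_{j=0}^{a-1}\bigl(\widehat g(j)u+\widehat g'(j)\bigr)\e^{ju}+K_+,
\]
where $K_+$ collects the positive powers of $q$.  Expanding
\eqref{eq:Fstar}--\eqref{eq:Gstar} through $q^N$ gives the values in
Table~\ref{tab:data}.  They prove the claim at the integers.

\begin{table}[!htbp]
\centering\small
\caption{Rounded values of $\widehat g(j)$ and of
$v_j=8+\widehat g'(j)/\widehat g(j)$.}
\label{tab:data}
\begin{tabular}{@{}lrrrrrr@{}}
\toprule
&$\widehat g(0)$&$v_0$&$\widehat g(1)$&$v_1$&$\widehat g(2)$&$v_2$\\
\midrule
$g_c$&228616&2.185&310.5&0.285&&\\
$h_{24}$&32760&5.372&210&1.333&&\\
$h_{32}$&159951&2.989&325.4&0.515&&\\
$h_{48}$&$5.487\cdot10^7$&3.092&220168&1.880&205.9&$-0.129$\\
\bottomrule
\end{tabular}
\end{table}

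For nonintegral $s>0$, analytic continuation gives
\begin{equation}\label{eq:split}
 \frac{\pi^2\,\widehat g(s)}{\sin^2\pi s}
 =\int_0^8K\e^{-su}\dd u+\e^{-8s}\Sigma(s)+\int_8^\infty K_+\e^{-su}\dd u,
\end{equation}
where
\[
 \Sigma(s)=\sum_{j=0}^{a-1}\e^{8j}\,\widehat g(j)
 \Bigl(\frac1{(s-j)^2}+\frac{v_j}{s-j}\Bigr).
\]
The first integral in \eqref{eq:split} is positive.  It is therefore enough to
prove
\[
 \Sigma(s)>\mathcal E:=\int_8^\infty|K_+|\dd u .
\]

On $(0,1)$ the term $j=0$ of $\Sigma$ decreases and the others increase,
because $v_0>0$, $v_1<2$, and $v_2<0$.  Cut the interval at $0.3$, $0.4$, and
$0.5$.  On each piece, evaluate the term $j=0$ at the right endpoint and the
others at the left endpoint.  This yields the lower bounds in the last column
of Table~\ref{tab:bounds}.  The interval $(1,2)$ occurs only for $h_{48}$.
There all three terms are positive, and
$\Sigma>\e^{16}\widehat g(2)>1.8\cdot10^9$.

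To bound $\mathcal E$, we use the submultiplicative norm
$\|\sum f_\nu q^\nu\|=\sum|f_\nu|\,100^{-\nu}$.  The defining series and the
product for $\Delta$ give
\begin{equation}\label{eq:norms}
 \|E_2\|<1.25,\quad\|E_4\|<3.623,\quad\|E_6\|<7.832,\quad
 \|\Delta^{-1}\|<127.6.
\end{equation}
In $L-(\lambda-u)/2$, $W$, and $U^2-V^2$, the parts with integral exponents
have norms less than $0.121$, $1.243$, and $2.54$.  The remaining parts have
norms less than $0.811$, $0.833$, and $2.07$.

For $\nu\geq1$, the integrals over $[8,\infty)$ of $q^\nu$, $uq^\nu$,
$u^2q^\nu$, and $\frac12(u-\lambda)q^\nu$ are at most $\e^{-8\nu}$ times $1$,
$9$, $82$, and $1.73$, and $\e^{-8\nu}\leq0.03355\cdot100^{-\nu}$.  Terms with
nonintegral exponent $\nu\geq\frac12$ carry no factor $u$, and for them the
integral of $q^\nu$ is at most $2\cdot0.1832\cdot100^{-\nu}$.  Put
$p_i=\|P_i/\Delta^N\|$ and $q_i=\|Q_i/\Delta^N\|$.  Since
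$K=(F^*-G^*)/(2\Delta^N)$, formulas \eqref{eq:Fstar}--\eqref{eq:Gstar} give
\[
 \mathcal E\leq0.01p_0+0.025p_1+0.064p_2+0.18q_0+0.18q_1+0.43q_2.
\]
Each $P_i/\Delta^N$ and $Q_i/\Delta^N$ is a sum of at most three monomials in
$E_4$, $E_6$, and $\Delta^{-1}$.  Estimating the monomials by \eqref{eq:norms}
gives the other columns of Table~\ref{tab:bounds}.  In every row
$\Sigma>\mathcal E$.
\end{proof}

\begin{table}[!htbp]
\centering\small
\caption{Upper bounds for $p_i$, $q_i$, and $\mathcal E$, and a lower bound
for $\Sigma$, all in units of $10^6$.}
\label{tab:bounds}
\begin{tabular}{@{}lrrrrrrrr@{}}
\toprule
&$p_0$&$p_1$&$p_2$&$q_0$&$q_1$&$q_2$&$\mathcal E$&$\Sigma$\\
\midrule
$g_c$&15&3.3&5.6&3.4&0.32&0.53&1.5&3.8\\
$h_{24}$&4.5&3.4&1.1&0&0.6&0.16&0.4&0.7\\
$h_{32}$&35&31&6.6&0.93&5.3&1.3&3.3&3.4\\
$h_{48}$&8100&5900&1600&430&1030&280&720&1100\\
\bottomrule
\end{tabular}
\end{table}

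\section{Completion of the existence results}\label{sec:existence}

Let $d\in\{8,16,24,32,48\}$, and let $m_0$ be as in Theorem~\ref{thm:shells}.
Propositions~\ref{prop:family}, \ref{prop:new}, and~\ref{prop:low} give the
following properties of $h_d$.
\begin{enumerate}
\item[(H1)] $h_d\leq0$ on $[m_0,\infty)$.  Its zeros there are a simple zero
at $m_0$ and zeros of order exactly two at the larger integers.
\item[(H2)] $\widehat h_d\geq0$ on $[0,\infty)$.  Its zeros are the integers
$m\geq a$, each of order exactly two.
\item[(H3)] As $t\to0$, the kernels of $h_d$ and $\widehat h_d$ are asymptotic
to nonzero multiples of $t^{k-2}\e^{-\pi/t}$.
\end{enumerate}
The only point not yet covered is $s=0$ when $a=1$.  There Poisson summation
gives $\widehat h_d(0)\geq h_d(0)=\int\widehat h_d>0$.

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
We treat $d=16n-8$ for both $n=1$ and $n=2$.  The kernel of $g_c$ is
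$(\xi-c)K$, where $K=(B_n^++B_n^-)^*/(2\Delta^n)>0$ and
\[
 \xi(u)=\rho_n^-+
 \frac{A_n^+/B_n^++A_n^-/B_n^++\rho_n^+-\rho_n^-}{1+B_n^-/B_n^+}\,(\ii/t).
\]
By Proposition~\ref{prop:family}, $\xi$ is strictly increasing, and
$\xi(0^+)=\rho_n^-$.  For $s>n$, let $\bar\xi(s)$ be the mean of $\xi$ under
the probability measure proportional to $K\e^{-su}\dd u$.  Then
\begin{equation}\label{eq:factor}
 g_c(s)=\bigl(c-\bar\xi(s)\bigr)h_d(s),\qquad
 \bar\xi'(s)=-\operatorname{Cov}(u,\xi)<0.
\end{equation}
As $s\to\infty$ the measure concentrates at $u=0$, so
$\bar\xi(s)\to\rho_n^-$.  As $s\downarrow n$ we have $\bar\xi(s)\to\infty$,
because $g_c(n)=1$ and $h_d(n)=0$.

If $c\geq\rho_n^-$, then
$\widehat g_c=\widehat g_{\rho_n^-}+(c-\rho_n^-)\widehat h_d\geq0$ by
Propositions~\ref{prop:family} and~\ref{prop:low}.  If $c<\rho_n^-$, then
$F_{n,c}-G_{n,c}$ has a negative leading coefficient.  The kernel of
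$\widehat g_c$ is then negative near $u=0$, so $\widehat g_c(s)<0$ for large
nonintegral $s$.

For $d=24$, the radial derivative of $g_c$ at $r=2$ is $-2c$.  The
interpolation theorem gives $g_c=a_2-2cb_2$.  Thus $C=2c$, $R=2\bar\xi$, and
$\rho=2\rho_2^-$.  The last equality in the theorem holds because $b_2$ has a
zero of order exactly two at $r=\sqrt6$.
\end{proof}

\begin{proof}[Proof of \textup{(c)}$\Rightarrow$\textup{(a)} in
Theorem~\ref{thm:main}]
For $d=16,32,48$ take $g=h_d$.  For $d=8,24$ take $g=g_c$ with
$c\geq\bar\xi(a+1)$.  The signs follow from (H1), (H2), and the preceding
proof.  We have $g(a)=1$, the function $g$ vanishes on all later shells, and
$\widehat g$ vanishes on all nonzero shells.  Poisson summation over $\Lambda$
gives \eqref{eq:ratio}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
Suppose the lattice has covolume $v\leq1$ and $M$ vectors of squared length
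$2a$.  Poisson summation and \eqref{eq:nodes} give
$h_d(0)+M\geq\widehat h_d(0)/v\geq\widehat h_d(0)$, which is the bound.
Equality forces $v=1$ and, by (H1), makes every squared length an even
integer.  The converse is \eqref{eq:ratio}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shells}]
For $N\geq m_0$ put $n'=3N-1-k/4$.  Then $n'\geq N$ and $4n'+6=12N+2-k$.  The
eigenfunctions $\cI A_{n'}^\pm$ and $\cI B_{n'}^\pm$ have value and derivative
$(1,-\rho^\pm_{n'})$ and $(0,1)$ at $N$, and zero data at all larger integers.
By downward induction on $N$, some finite linear combination $f$ of them
satisfies
\[
 f(m)=p(m),\quad f'(m)=p'(m),\quad\widehat f(m)=\widehat f'(m)=0
 \qquad(m\geq m_0).
\]
If $d=16a$, we also use $\cI A^\pm_{a-1}$, with $N=a$.  Their Fourier
transforms have data $\pm(1,-\rho^\pm_{a-1})$ at $a$, and
$\rho^+_{a-1}\neq\rho^-_{a-1}$.  We may therefore arrange
$\widehat f(a)=\widehat f'(a)=0$ as well.

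We finish with the quotient argument of \cite{ZY}.  By (H1) and (H2), the
quotients $(f-p)/h_d$ and $\widehat f/\widehat h_d$ extend continuously to
$[m_0,\infty)$ and $[0,\infty)$.  For large $s$, each is a quotient of Laplace
integrals whose denominator kernel has constant sign.  Every kernel in
Lemma~\ref{lem:laplace} is $O(t^{k-2}\e^{-\pi/t})$ as $t\to0$.  So by (H3) the
ratio of the kernels is bounded for $0<u\leq1$.  The range $u\geq1$
contributes $O(\e^{-s})$ to the numerator, while the denominator is at least a
constant times $\e^{-s/2}$ in absolute value.  Both quotients are thus
bounded, and $g=f+Ch_d$ works for all large $C$.
\end{proof}

\section{The obstruction for \texorpdfstring{$d>16a$}{d>16a}}
\label{sec:obstruction}

In this section $k\geq8a+4$, and $\Theta=\sum_{m\geq0}N_mq^m\in M_k$ is the
theta series of $\Lambda$.  Write $k=12l+4\epsilon$ with
$\epsilon\in\{0,1,2\}$.  Then $l\geq1$ and $a\leq l+1$.

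\subsection{Summation formulas}

Let $\omega(z)=\sum_{m\geq0}(\beta_m+2\pi\ii z\alpha_m)q^m$ have polynomially
bounded coefficients, and suppose that $z^{-k}\omega(-1/z)=\mp\omega(z)$.
Then
\begin{equation}\label{eq:summation}
 \sum_{m\geq0}\bigl(\beta_mf(m)+\alpha_mf'(m)\bigr)=0
\end{equation}
for every radial Schwartz function with $\widehat f=\pm f$.  Indeed, the left
side is a continuous functional whose value at the Gaussian $e_z$ is
$\omega(z)$, and these Gaussians span a dense subspace of the radial Schwartz
space \cite[Lemma~2.2]{CKMRV22}.

\begin{lemma}[Kernels from nodal data]\label{lem:converse}
Let $f=\widehat f$ be a real radial Schwartz function with $f(m)=f'(m)=0$ for
all integers $m>N$.  Then there is $F\in\cV^+_{12N+2-k}$, either zero or of
order greater than $N$, such that $\cI F$ and $f$ have the same values and
derivatives at $0,\dots,N$.
\end{lemma}

\begin{proof}
Formula \eqref{eq:summation} applies, with the upper signs, to
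\[
 zM,\qquad zM_z+\tfrac k2M,\qquad zM_{zz}+(k-1)M_z,
\]
where $M$ lies in $M_{k+2}$, $M_k$, and $M_{k-2}$, respectively.  By Serre
duality \cite[Theorem~3.1]{Bo}, a finite sum $\sum_{j\geq0}c_jq^{-j}$ agrees
up to $O(q)$ with a weakly holomorphic form of weight $2-\kappa$ whenever
$\sum c_j[q^j]M=0$ for all $M\in M_\kappa$.  We obtain weakly holomorphic
forms of weights $-k$, $2-k$, and $4-k$ such that, up to $O(q)$,
\begin{gather*}
 \phi_2=\sum f'(j)q^{-j},\qquad
 \phi_1=\sum\bigl(f(j)+\tfrac2kjf'(j)\bigr)q^{-j},\\
 \phi_0=\sum\bigl(j^2f'(j)+(k-1)jf(j)\bigr)q^{-j}.
\end{gather*}
All the displayed terms cancel in
\[
 \phi=\frac{D^2\phi_2}{k(k-1)}+\frac{D\phi_1}{k-2}+\frac{\phi_0}{(k-1)(k-2)},
\]
so $\phi=O(q)$.  For $F=4\pi^2\Delta^N\phi$, formula \eqref{eq:Fstar} gives
$F^*/\Delta^N=u^2\phi+u(\phi_1+\frac2kD\phi_2)+\phi_2$.  Now compare with
\eqref{eq:polar}.
\end{proof}

\subsection{Nonempty shells}

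Equality in \eqref{eq:ratio} forces zeros only on nonempty shells, so we must
control the empty ones.  The contour integral below is that of \cite{DJ},
which was used for extremal theta series in \cite{JR}.

\begin{proposition}[Dichotomy for theta series]\label{prop:dichotomy}
Either $M_k$ contains a form $1+O(q^{a+1})$ with nonnegative coefficients, or
$N_m>0$ for all $m\geq k/8$.
\end{proposition}

\begin{proof}
Let $e_m=c_k\sigma_{k-1}(m)$ be the coefficients of $E_k$, where
$c_k=(2\pi)^k/(\Gamma(k)\zeta(k))\geq(2\pi\e/k)^k$.  For $1\leq b\leq l$, let
$\Theta_b\in M_k$ be the form
\[
 \Theta_b=1+\sum_{b<m\leq l}e_mq^m+O(q^{l+1}).
\]
If $a=l+1$, then $\Theta=\Theta_l$.  If $l=1$, then $(E_k-\Theta_1)/c_k$ is a
normalized eigenform.  Deligne's bound then gives $[q^m]\Theta_1>0$ for
$m\geq2$, and one of the alternatives holds.  So assume $l\geq2$.

\emph{Step 1: a bound for cusp forms.}  Let $\cF$ be the standard fundamental
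domain, and let $\cF_1$ be its part with $y=\operatorname{Im}z\leq1$.  The
product formula gives $|\Delta|\leq0.00482$ on $\cF$ and
$y^6|\Delta|\leq0.0021$ everywhere.  The maximum principle gives
$|J|\leq1728$ on $\cF_1$, and so $|E_4|^\epsilon\leq4.11$ there.

A cusp form $h=\sum h_mq^m$ of weight $k$ equals $\Delta^lE_4^\epsilon p(J)$.
Here $p$ is the polynomial part of
$\sum_{m\leq l}h_mq^m/(\Delta^lE_4^\epsilon)$, viewed as a holomorphic
function of $J$ for $|J|>1728$.  For $y\geq1$ we have
$|J-q^{-1}|\leq1728-\e^{2\pi}$.  On the circle $|J|=5184$ this gives
$3900\leq|q|^{-1}\leq6400$, whence $|q/\Delta|\leq1.0062$ and
$|E_4|^{-\epsilon}\leq1.14$.  Cauchy's formula yields
\begin{equation}\label{eq:p}
 H:=\max_{|J|\leq1728}|p(J)|
 \leq1.71\cdot1.0062^l\sum_{m\leq l}|h_m|\,6400^{l-m}.
\end{equation}

\emph{Step 2: the forms $\Theta_b$.}  Take $h=\Theta_b-E_k$.  For $m\leq l$ we
have $e_m\leq1.001c_kl^{k-1}\e^{-11.5(l-m)}$, so
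\[
 H\leq1.84\cdot1.0062^l\,\e^{-2.7(l-b)}c_kl^{k-1}.
\]
We claim that
\begin{equation}\label{eq:relative}
 \frac{|h_m|}{e_m}\leq\e^{-2.7(l-b)}\times
 \begin{cases}
 4\,\e^{0.052l-1.38(m-l)},&l<m\leq k/6,\\
 7\cdot0.34^l,&m>k/6.
 \end{cases}
\end{equation}
On the line $y=1$ we have $|\Delta|\leq1.046\,\e^{-2\pi}$ and
$|E_4|^\epsilon\leq2.12$.  Hence $|h_m|\leq2.12\cdot1.046^l\e^{2\pi(m-l)}H$.
The first case follows, since $k\geq24$ and
$\log(m/l)\geq2(m-l)/(m+l)\geq8(m-l)/k$ in that range.

For the second case, the maximum principle gives
$|h/\Delta|\leq4.11\cdot0.00482^{l-1}H$ on $\cF$.  By modularity,
$|h|\leq1.8\cdot0.00482^lHy^{6-k}$ whenever $y\leq1$.  Integrating on the line
$y=(k-1)/(2\pi m)<1$ gives
\[
 |h_m|\leq1.8\cdot0.00482^lH\Bigl(\frac{2\pi\e m}{k-1}\Bigr)^{k-1}.
\]
The claim follows because $(2\pi\e l/(k-1))^{k-1}\leq1.91\cdot69.2^l$ for
$k\geq12l$.

If $a=l+1$ and $m\geq k/8$, then $m-l\geq\max(2,l/2)$.  So
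\eqref{eq:relative} with $b=l$ is less than $1$, and $N_m>0$.  If
$l-a\geq l/50$, then \eqref{eq:relative} with $b=a$ is less than $1$ for all
$m>l$, because $4\e^{-1.48}<1$.  In that case $\Theta_a$ has nonnegative
coefficients.

\emph{Step 3: the case $0<l-a<l/50$.}  Here $l\geq51$, $k\leq12.16\,l$, and
$4\pi a/k>1.0125$.  Differentiating $\Theta(\ii/t)=t^k\Theta(\ii t)$ at $t=1$
gives
\[
 \sum_{m\geq a}N_m\Bigl(\frac{4\pi m}k-1\Bigr)\e^{-2\pi m}=1,
 \qquad\text{so}\qquad\sum_{m\geq a}N_m\e^{-2\pi m}\leq80.
\]
Take $h=\Theta-\Theta_l=O(q^a)$.  Then \eqref{eq:p} gives
$H\leq137\cdot566.3^l$, and hence
\[
 y^{k/2}|h|\leq570\cdot1.19^l
\]
on $\cF_1$.  Since $2\pi a>k/2$, the maximum principle for $h/q^a$ extends
this bound to $y\geq1$.  By invariance it holds everywhere.  For $m\geq k/8$,
integration on the line $y=k/(4\pi m)$ gives
\[
 \frac{|h_m|}{e_m}\leq570\cdot1.19^l\,m\Bigl(\frac k{\pi\e m}\Bigr)^{k/2}
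 \leq870\,l\cdot0.805^l<0.7.
\]
For these $l$ and $m$, the bound \eqref{eq:relative} with $b=l$ is less than
$0.1$.  Thus $N_m>0.2\,e_m>0$.
\end{proof}

\subsection{Proof of nonexistence}

\begin{proof}[Proof of \textup{(a)}$\Rightarrow$\textup{(b)} in
Theorem~\ref{thm:main}]
Suppose that $k\geq8a+4$ and that $g$ is a Cohn--Kumar function, normalized by
$g(a)=1$.  If the first alternative of Proposition~\ref{prop:dichotomy} holds,
apply \eqref{eq:summation} to that form and to $g-\widehat g$.  This gives
$\widehat g(0)-g(0)\leq0$, contrary to \eqref{eq:ratio}.

Hence $N_m>0$ for $m\geq k/8$.  Equality in the Poisson bound makes
$\widehat g$ vanish at $a$, and makes $g$ and $\widehat g$ vanish at all
integers $m\geq k/8$.  By the sign conditions, the derivative vanishes at each
of these zeros, with the possible exception of $g'(a+1)$.  Put
$f=g+\widehat g$, so that $f(a)=1$.

First let $k\geq8a+8$, and apply Lemma~\ref{lem:converse} with
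$N=\lfloor k/8\rfloor\geq a+1$.  If $k=8N+4$, then $F\in\cV_{4N-2}$ vanishes
by Lemma~\ref{lem:order}.  If $k=8N$, then $F$ is a multiple of $Y_{N+1}$, and
$f(N)=0$ again forces $F=0$.  In both cases $f(a)=0$, a contradiction.

Now let $k=8a+4$.  Then $a\leq l+1$ gives $a\leq4$.  Apply
Lemma~\ref{lem:converse} with $N=a+1$.  Here $F\in\cV^+_{4N+6}$ and $f(N)=0$,
so $F=g'(a+1)B_N^+$.  By its construction from $Y_1$, the reflection
$(B_N^+)^*$ lies in $\Q[u][[q]]$.  Since $f(a)=1$, formula \eqref{eq:polar}
shows that $g'(a)$ and $g'(a+1)$ are rational.

Put $\chi_1=UV^2W$ and $\chi_3=UV^6W(2V^2+7UW)$.  For $a=1,2,3,4$ let
\[
 \alpha=E_4\chi_1,\quad\Delta\chi_1,\quad E_4^2\chi_3,\quad E_4\Delta\chi_3,
\]
respectively.  Then $\alpha=\sum_{m\geq a}\alpha_mq^m$ has weight $k$,
rational coefficients, and $\alpha_a\neq0$.  With
$\widetilde\alpha(z)=z^{-k}\alpha(-1/z)$, we have
$\alpha(z)+\widetilde\alpha(z)+\widetilde\alpha(z+1)=0$.  This amounts to
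$U=V+W$ and its consequence
\[
 V^5(2V^2+7UW)+W^5(2W^2+7UV)=U^5(2U^2-7VW).
\]
So $\widetilde\alpha+\alpha/2$ has only nonintegral exponents, and therefore
\[
 \omega:=2(\alpha L+\widetilde\alpha L_S)
 =(2\pi\ii z+\lambda)\alpha+\sum_{m\geq0}\beta_mq^m,\qquad\beta_m\in\Q.
\]
Moreover, $z^{-k}\omega(-1/z)=\omega(z)$.  As $\dim M_k=l+1\geq a$, we may
subtract a rational element of $M_k$ and assume $\beta_m=0$ for $m<a$.  Formula
\eqref{eq:summation} for $g-\widehat g$ then reads
\[
 \alpha_a\bigl(g'(a)+\lambda\bigr)+\beta_a+\alpha_{a+1}g'(a+1)=0.
\]
This makes $\lambda=8\log2$ rational, which is false.
\end{proof}

\section{Reproducibility and relation to previous work}

The finite calculations are of two kinds.  The identities of
Section~\ref{sec:explicit} and the entries of Table~\ref{tab:data} come from
multiplying power series through at most $q^4$.  The inequalities of
Sections~\ref{sec:low} and~\ref{sec:obstruction} come from evaluating rapidly
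convergent series at single points.  We do not address the uniqueness of the
functions $h_d$, and we have no expression for $C_*$ in elementary constants.

The closest earlier result is \cite{ZY}, which contains the existence
statement in dimension $24$, the constant $\rho$, and the idea of adding a
large multiple of a function with known signs.  The spaces $\cV_w^\pm$ come
from \cite{CKMRV22,FGH}.  Gon\c calves and Vedana \cite{GV} constructed, with
computer assistance, auxiliary functions for packings with forbidden
distances, including one in dimension $48$.  Those functions vanish on the
shortest shell, so they do not satisfy \eqref{eq:signs}.  Lee \cite{Lee24}
introduced the use of second-order modular differential equations to prove the
inequalities of \cite{V,CKMRV17}.  In \cite{Lee26} he proved the positivity of
the extremal quasimodular forms of depth two, which include $Y_\nu$ for
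integral $\nu$.  Section~\ref{sec:zeros} builds on that approach.

\section*{Disclosure statement}

\noindent\textbf{Use of computational and generative tools.}
This article was prepared by an AI language model.  Its finite calculations
were carried out without computer algebra.  Table~\ref{tab:data} was checked a
second time against summation formulas of the form \eqref{eq:summation}.

\end{document}
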